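\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The fractional chromatic number of the plane]{A short proof that the
fractional chromatic number of the plane is at least 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional chromatic number, unit distance graphs, 1-avoiding sets,
Chebyshev polynomials}

\begin{document}

\begin{abstract}
Matolcsi, Ruzsa, Varga and Zs\'amboki proved that $\chi_f(\R^2)\ge4$, and that
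finite subgraphs of the plane already force this bound. We give a short proof
which needs no special graph and no new computation.

We show by an elementary argument that the infimum of the independence ratios of
finite unit distance graphs is at most the supremum of the densities of
measurable 1-avoiding sets. Li and Su recently derived this from a rigidity
theorem in ergodic theory. We replace that theorem by two applications of the
Cauchy--Schwarz inequality, an identity for Chebyshev polynomials, and van der
Corput differencing. The published density bound $0.2470$ for measurable sets
then yields a finite unit distance graph $G$ with $\chi_f(G)>4.048$. That bound,
which is computer-assisted, is our only non-classical input.
\end{abstract}

\maketitle

\section{Introduction}

How many colours are needed for the points of the plane, if points at distance 1
must receive different colours? For this question of Hadwiger and Nelson, de Grey
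\cite{deG} raised the lower bound to 5, and a recent preprint of OpenAI
\cite{OAI} raises it to 6.

\medskip

This note concerns the fractional version of the question (definitions are
collected in Section~\ref{sec2}). Lower bounds on $\chi_f(\R^2)$ stayed below 4
for a long time, see \cite{CR,BPS}, until Matolcsi, Ruzsa, Varga and Zs\'amboki
\cite{MRVZ} proved $\chi_f(\R^2)\ge\chi_{f,0}(\R^2)\ge4$, where $\chi_{f,0}$
denotes the supremum over finite subgraphs. Their proof combines a blow-up
construction with a 27-vertex graph found by computer search. It is certified by
a rational dual solution to a linear program with 182304 variables. D\'ucz and
Varga \cite{DV} obtained strict inequality by enlarging this graph.

\medskip

A second route was opened by Li and Su \cite{LS}, whose paper is the closest to
ours. They proved that the finitary independence ratio $\alpha_1(\R^2)$ equals
the measurable one, $m_1(\R^2)$, as conjectured in \cite{DV}. (Davies \cite{Dav}
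proved the analogue in dimensions $d\ge4$.) It was already known that
$m_1(\R^2)\le0.2470$ \cite{ACMVZ}, so no special graph is needed on this route.
Instead it depends on the Haar rigidity theorem of \cite{OAI}, whose proof
involves a Furstenberg--Zimmer tower of compact extensions, a transfinite
argument and multiple ergodic averages; see the account in \cite{Xie}.

\medskip

We show that all this ergodic theory can be avoided. Theorem~\ref{rigid} is a
Hilbert space form of the rigidity theorem, and its proof takes about a page. The
idea is as follows. If a radial positive definite function is large at distance
1, then by the Cauchy--Schwarz inequality it is large, on average, at the chord
lengths $2\sin j\theta$ of the unit circle. Repeating this step, it is large at
the distances $4\sin j\theta\sin k\theta$. These are \emph{polynomials} in
$\cos\theta$, and averages along polynomials detect only the continuous part of
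the function. We have not seen this argument elsewhere, although its ingredients
are classical. The deduction of $\alpha_1(\R^2)\le m_1(\R^2)$ in
Theorem~\ref{transfer} follows the plan of \cite{OAI,LS}, and we include it in
full.

\medskip

We stress that the resulting proof of $\chi_f(\R^2)\ge4$ is not computer-free.
The numerical constant comes from the computer-assisted theorem of \cite{ACMVZ},
which we quote and do not simplify. That theorem is about measurable sets only,
and by itself it gives no lower bound on $\chi_f$: the easy comparison
$m_1(\R^2)\le\alpha_1(\R^2)$ of \cite{LR} points the wrong way. Indeed, it was
available in \cite{MRVZ}, where the two quantities were expected to differ. The
passage to finite graphs is proved here from first principles, and no result of
\cite{MRVZ,DV,LS,OAI} is assumed.

\medskip

Section~\ref{sec2} fixes notation and states the results we quote.
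Section~\ref{sec3} contains the rigidity theorem. In Section~\ref{sec4} we use it
to construct a measurable 1-avoiding set, and obtain the bound in the title as
Corollary~\ref{main}. The other main result of \cite{MRVZ}, that
$\chi_{f,0}(\R^2)$ equals the Hall ratio, is recovered in Corollary~\ref{equal}.

\section{Preliminaries}\label{sec2}

We identify $\R^2$ with $\C$, and regard each subset of the plane as a graph by
joining points at distance 1. Independent sets are also called
\emph{1-avoiding}. For a finite graph $G$, let $\alpha(G)$ be the largest size of
an independent subset.

\medskip

A \emph{fractional colouring} of $G$ gives nonnegative weights to finitely many
independent sets, so that the sets containing any given vertex have total weight
at least 1. The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum of
the sum of all the weights. With $G$ ranging over the nonempty finite subsets of
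the plane, put
\[
\chi_{f,0}(\R^2)=\sup_G\chi_f(G),\qquad
\alpha_1(\R^2)=\inf_G\frac{\alpha(G)}{|G|},\qquad
\rho(\R^2)=\frac1{\alpha_1(\R^2)}.
\]
The last quantity is the \emph{finitary Hall ratio}. Adding up the covering
conditions over the vertices gives $\chi_f(G)\ge|G|/\alpha(G)$. Since fractional
colourings restrict to subgraphs, we have
\begin{equation}\label{chain}
\rho(\R^2)\le\chi_{f,0}(\R^2)\le\chi_f(\R^2).
\end{equation}

\medskip

Let $\lambda$ be Lebesgue measure, and let $D_R$ be the disc of radius $R$ about
the origin. The \emph{upper density} of a measurable set $A$ is
$\limsup_{R\to\infty}\lambda(A\cap D_R)/\lambda(D_R)$, and $m_1(\R^2)$ is the
supremum of the upper densities of measurable 1-avoiding sets.

\begin{thmA}[Ambrus, Csisz\'arik, Matolcsi, Varga, Zs\'amboki \cite{ACMVZ}]
$m_1(\R^2)\le0.2470$.
\end{thmA}

We also use the Markov--Kakutani theorem \cite[V.10.6]{DS}: commuting continuous
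affine self-maps of a nonempty compact convex subset of a locally convex space
have a common fixed point.

\medskip

A standard consequence is the existence of a translation invariant mean on
$\R/\Z$, that is, a translation invariant positive linear functional on
\emph{all} bounded real functions which takes the value 1 on the constant 1. Fix
such a mean. For a bounded function $F:\R\to\R$, let $M_xF(x)$ denote the mean of
$F(\{x\})$, where $\{x\}\in[0,1)$ is the fractional part. Positivity gives
$(M_xF(x))^2\le M_x(F(x)^2)$. Moreover, for every positive integer $n$,
\begin{equation}\label{shift}
|M_xF(x+h)-M_xF(x)|\le\frac2n\sup|F|\qquad\text{if }|h|\le\frac1n.
\end{equation}
Indeed, $F(\{x\}+h)$ and $F(\{x+h\})$ agree outside a half-open arc of length
$|h|$. This arc has $n$ disjoint translates, so its indicator has mean at most
$1/n$.

\section{Rigidity of rotation invariant vectors}\label{sec3}

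Let $H$ be a real Hilbert space, equipped with orthogonal operators $U_z$
($z\in\C$) and $R_u$ ($u\in\C$, $|u|=1$) such that
\begin{equation}\label{rep}
U_zU_{z'}=U_{z+z'},\qquad R_uU_z=U_{uz}R_u.
\end{equation}
No continuity or measurability in $z$ or $u$ is assumed. The \emph{continuous
vectors}
\[
H_c=\{v\in H:\ \|U_zv-v\|\to0\text{ as }z\to0\}
\]
form a closed subspace, which every $U_z$ and every $R_u$ maps onto itself.

\begin{theorem}\label{rigid}
Suppose that $w\perp H_c$ and that $R_uw=w$ for all $u$. Then
$\ip{U_zw}{w}=0$ for every $z\ne0$.
\end{theorem}

\begin{proof}
We may assume $\|w\|=1$. Put $\varphi(z)=\ip{U_zw}{w}$. By \eqref{rep},
$\varphi(z)$ depends only on $|z|$, and
$\ip{U_zw}{U_{z'}w}=\varphi(z-z')$.

\medskip

\emph{Step 1: continuity along a line.} For a line $\ell$ through 0, let $H_\ell$
be the closed subspace of those $v$ for which $\|U_zv-v\|\to0$ as $z\to0$ along
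$\ell$. Let $P_\ell$ be the orthogonal projection onto $H_\ell$. We claim that
$P_\ell w=0$.

Every $U_z$ maps $H_\ell$ onto itself, and hence commutes with $P_\ell$. It
follows that $P_\ell$ maps each $H_{\ell'}$ into itself. If $\ell\ne\ell'$, then
$H_\ell\cap H_{\ell'}=H_c$, because a small $z$ is a sum of small elements of
$\ell$ and $\ell'$. Thus $P_\ell P_{\ell'}w\in H_c$, and
\[
\ip{P_\ell w}{P_{\ell'}w}=\ip{w}{P_\ell P_{\ell'}w}=0.
\]
So the infinitely many projections $P_\ell w$ are pairwise orthogonal, and
Bessel's inequality gives $\sum_\ell\|P_\ell w\|^2\le1$. They all have the same
norm, since $R_uP_\ell w=P_{u\ell}w$. Therefore they vanish.

\medskip

\emph{Step 2: averages along polynomials.} We claim that
\begin{equation}\label{poly}
M_x\,\varphi(q(x))=0\qquad\text{for every nonconstant real polynomial }q.
\end{equation}
Define $w_q\in H$ by $\ip{w_q}{v}=M_x\ip{U_{q(x)}w}{v}$ for all $v\in H$. Since
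the left side of \eqref{poly} is $\ip{w_q}{w}$, it suffices to prove $w_q=0$. We
use van der Corput's induction on the degree, in the Hilbert space form familiar
from \cite{Ber}.

Let $q(x)=ax+b$ with $a\ne0$. Then
$\ip{U_{ah}w_q}{v}=M_x\ip{U_{q(x+h)}w}{v}$, so \eqref{shift} gives
$\|U_{ah}w_q-w_q\|\le2/n$ for $|h|\le1/n$. Hence $w_q$ and all its translates
belong to $H_\R$, and by Step 1
\[
\|w_q\|^2=M_x\ip{w}{U_{-q(x)}w_q}=0.
\]

Now let $\deg q\ge2$. Choose distinct $h_1,\dots,h_n\in[0,1/n]$, and put
$s(x)=\frac1n\sum_iU_{q(x+h_i)}w$. For $i\ne j$ the polynomial
$q(x+h_i)-q(x+h_j)$ has degree $\deg q-1\ge1$. By the induction hypothesis,
\[
M_x\|s(x)\|^2=\frac1{n^2}\sum_{i,j}M_x\,\varphi\bigl(q(x+h_i)-q(x+h_j)\bigr)
=\frac1n.
\]
For every unit vector $v$ we get from \eqref{shift} that
\[
\ip{w_q}{v}\le\frac2n+M_x\ip{s(x)}{v}\le\frac2n+\frac1{\sqrt n}.
\]
As $n$ is arbitrary, $w_q=0$.

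\medskip

\emph{Step 3: chords of chords.} Let $r,\theta\in\R$, and consider the points
$z_a=re^{2ia\theta}$ for $1\le a\le n$. We have
$\varphi(r)=\ip{w}{\frac1n\sum_aU_{z_a}w}$ and
$|z_a-z_b|=|2r\sin((a-b)\theta)|$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{cs}
\varphi(r)^2\le\Bigl\|\frac1n\sum_aU_{z_a}w\Bigr\|^2
=\frac1{n^2}\sum_{a,b}\varphi\bigl(2r\sin((a-b)\theta)\bigr).
\end{equation}
Square this inequality, bound the square of the average by the average of the
squares, and apply \eqref{cs} again to each term, with the same $\theta$. This
yields
\begin{equation}\label{cs2}
\varphi(r)^4\le\frac1{n^4}\sum_{a,b,c,d}
\varphi\bigl(4r\sin((a-b)\theta)\,\sin((c-d)\theta)\bigr).
\end{equation}

Fix $r>0$, and take $\theta=\arccos x$ with $x\in[0,1)$. Let $T_m$ be the
Chebyshev polynomial of degree $m$, so that $T_m(\cos\theta)=\cos m\theta$. For
integers $j,k$ we have
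\[
4r\sin j\theta\,\sin k\theta=2r\bigl(T_{|j-k|}(x)-T_{|j+k|}(x)\bigr).
\]
If $jk\ne0$, then $|j-k|\ne|j+k|$, and the right side is a nonconstant polynomial
in $x$. Now apply $M_x$ to \eqref{cs2}. By \eqref{poly}, all terms with $a\ne b$
and $c\ne d$ disappear. At most $2n^3$ terms remain, each equal to
$\varphi(0)=1$. Hence $\varphi(r)^4\le2/n$ for every $n$, and $\varphi(r)=0$.
\end{proof}

\begin{remark}
Theorem~\ref{rigid} fails over the rational plane, whose unit distance graph is
bipartite. The proof uses the real plane in Step 3, where every $x\in[0,1)$ must
be the cosine of an available rotation. For measurable $\varphi$, the
corresponding statement goes back to Crum \cite{Crum}.
\end{remark}

\section{Constructing a measurable 1-avoiding set}\label{sec4}

We now turn large independent subsets of finite graphs into a dense measurable
1-avoiding set. The result is due to Li and Su \cite{LS}. The discrete cubes and
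the averaging over isometries in Step 1 appear in \cite{MRVZ}, and the use of
density points in Step 3 goes back at least to Falconer \cite{Fal}.

\begin{theorem}\label{transfer}
$\alpha_1(\R^2)\le m_1(\R^2)$.
\end{theorem}

\begin{proof}
Write $\delta=\alpha_1(\R^2)$.

\medskip

\emph{Step 1: an invariant random independent set.} Let $\Omega$ be the set of
all independent subsets of $\C$. It is closed in $\{0,1\}^\C$, hence compact, and
each set $E_z=\{I\in\Omega:z\in I\}$ is both open and closed. The Radon
probability measures on $\Omega$ form a compact convex set in the weak$^*$
topology.

Let $G\subset\C$ be finite and nonempty, and let $\eps>0$. The additive group
generated by $G$ is isomorphic to some $\Z^d$, and a large cube $B$ in it
satisfies $|B-G|\le(1+\eps)|B|$. Choose an independent set $J\subseteq B$ with
$|J|\ge\delta|B|$. If $t$ is uniformly distributed in $B-G$, then the random
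independent set $J-t$ contains each $z\in G$ with probability
$|J|/|B-G|\ge\delta/(1+\eps)$. By compactness, the set
\[
\mathcal M=\{\mu:\ \mu(E_z)\ge\delta\text{ for all }z\in\C\}
\]
of Radon probability measures is nonempty. It is also compact, convex, and
preserved by the isometries of the plane.

By the Markov--Kakutani theorem, $\mathcal M$ contains translation invariant
measures. These again form a compact convex set, which is preserved by the
rotations about 0. A second application gives a measure $\mu\in\mathcal M$
invariant under both translations and rotations.

\medskip

\emph{Step 2: its continuous part.} On the real Hilbert space $H=L^2(\mu)$ define
\[
(U_zf)(I)=f(I-z),\qquad(R_uf)(I)=f(u^{-1}I).
\]
These operators are orthogonal and satisfy \eqref{rep}. Let $f$ be the indicator
of $E_0$. Then $U_zf$ is the indicator of $E_z$, so $\ip{U_uf}{f}=0$ whenever
$|u|=1$. Also $R_uf=f$.

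Write $f=p+w$ with $p\in H_c$ and $w\perp H_c$. All our operators preserve $H_c$
and its orthogonal complement. In particular $R_uw=w$, and Theorem~\ref{rigid}
gives
\begin{equation}\label{zero}
\ip{U_up}{p}=\ip{U_uf}{f}-\ip{U_uw}{w}=0\qquad(|u|=1).
\end{equation}
Constants belong to $H_c$, so $\int p\,d\mu=\int f\,d\mu\ge\delta$. Furthermore
$0\le p\le1$ almost everywhere. Indeed, the truncation $\min(1,\max(0,p))$ lies
in $H_c$ and is at least as close to $f$ as $p$ is, so it equals $p$.

\medskip

\emph{Step 3: choosing a sample.} Fix $L>0$ and let $Q=[0,L)^2$. Let $[z]_n$ be
obtained by rounding both coordinates of $z$ down to multiples of $1/n$. Define
measurable functions $g_n:\C\times\Omega\to[0,1]$ by
\[
g_n(z,I)=\mathbf 1_Q(z)\,(U_{[z]_n}p)(I).
\]
Since $p\in H_c$, the map $z\mapsto U_zp$ is uniformly continuous. Hence $(g_n)$
is a Cauchy sequence in $L^2(\lambda\times\mu)$. Its limit $g$ may be taken to
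have values in $[0,1]$ and to vanish for $z\notin Q$, and
$\iint g\,d\lambda\,d\mu\ge\delta L^2$. For $|u|=1$, uniform continuity and
\eqref{zero} give
\[
\iint g(z,I)\,g(z+u,I)\,d\lambda\,d\mu
=\lim_{n\to\infty}\int_{Q\cap(Q-u)}\ip{U_{[z+u]_n-[z]_n}p}{p}\,d\lambda=0.
\]

Let $S$ be a countable dense subset of the unit circle. By Fubini's theorem we
can fix $I\in\Omega$ such that
\[
\int g(z,I)\,d\lambda\ge\delta L^2,\qquad
\int g(z,I)\,g(z+u,I)\,d\lambda=0\quad\text{for all }u\in S.
\]
The set $A=\{z:g(z,I)>0\}\subseteq Q$ has measure at least $\delta L^2$, and
$\lambda(A\cap(A-u))=0$ for all $u\in S$. The left side is continuous in $u$, so
it vanishes for every unit vector $u$.

Let $A^*$ consist of the points of $A$ at which $A$ has density 1. By the
Lebesgue density theorem, $\lambda(A^*)=\lambda(A)$. If $z$ and $z+u$ both lie in
$A^*$, then both $A$ and $A-u$ have density 1 at $z$, so
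$\lambda(A\cap(A-u))>0$. Thus $A^*$ is 1-avoiding. So is the periodic set
$A^*+(L+1)\Z^2$, because points in different copies are more than 1 apart. Its
density is at least $\delta L^2/(L+1)^2$, and letting $L\to\infty$ completes the
proof.
\end{proof}

The bound in the title now follows, in its finitary form.

\begin{corollary}\label{main}
$\chi_f(\R^2)\ge\chi_{f,0}(\R^2)>4$. More precisely, there is a finite unit
distance graph $G$ with $\chi_f(G)\ge|G|/\alpha(G)>4.048$.
\end{corollary}

\begin{proof}
By Theorem~\ref{transfer} and Theorem A we have
$\rho(\R^2)\ge1/0.2470>4.048$. Now use the definition of $\rho(\R^2)$ and
\eqref{chain}.
\end{proof}

Finally, the standard colouring by translates of a periodic set (cf.\
\cite{HO}) shows that nothing is lost in \eqref{chain}. This part does not use
Theorem A.

\begin{corollary}\label{equal}
$\rho(\R^2)=\chi_{f,0}(\R^2)=\chi_f(\R^2)=1/m_1(\R^2)$.
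\end{corollary}

\begin{proof}
By \eqref{chain} and Theorem~\ref{transfer}, it is enough to show that
$\chi_f(\R^2)\le1/\beta$ whenever $0<\beta<m_1(\R^2)$. Let $L$ be a positive
integer. A measurable 1-avoiding set of upper density greater than $\beta$ has
measure greater than $\beta L^2$ in some axis-parallel square of side $L$. Hence
there is a compact 1-avoiding set $K\subseteq[0,L]^2$ with
$\lambda(K)>\beta L^2$.

The distances in $K$ are bounded away from 1. So for large $N$, the half-open
cells of the grid $\frac1N\Z^2$ that meet $K$ form a 1-avoiding subset of
$[0,L+1)^2$. Their number $k$ exceeds $\beta L^2N^2$. Repeat this set with period
$L+2$ in both directions, and translate the result by the $N^2(L+2)^2$ grid
vectors in $[0,L+2)^2$. These independent sets cover every point exactly $k$
times. Giving each of them weight $1/k$, we get
$\chi_f(\R^2)\le(L+2)^2/(\beta L^2)$. Now let $L\to\infty$.
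\end{proof}

\end{document}
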